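\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\ddb}{\partial\overline{\partial}}
\newcommand{\Zb}{\overline{Z}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Semisimplicity for K\"ahler foliations]
{A short proof of Touzet's semisimplicity theorem for K\"ahler foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Touzet proved that the Molino sheaf of a homologically orientable K\"ahler
foliation on a compact manifold is semisimple when the transverse Ricci class
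is quasi-negative. We deduce this from a divergence identity and Stokes'
formula. The only equation to be solved is a scalar Poisson equation: neither
the transverse Calabi--Yau theorem nor the theory of basic currents is used.
\end{abstract}

\maketitle

\section*{Notation and background}

Throughout, $M$ is a compact connected manifold and $(\F,g)$ is a
(transversely) K\"ahler foliation on $M$, of complex codimension $n\geq1$.
\emph{Basic} functions, forms and vector fields are those which come from the
local leaf spaces. All local computations take place on these spaces, which are
K\"ahler manifolds. We write $J$, $\nabla$ and $\eta$ for their complex
structure, Levi-Civita connection and K\"ahler form. If $\mathrm{vol}_z$ is the
Euclidean volume form of holomorphic coordinates $z=(z_1,\dots,z_n)$, the Ricci
form is
$$\rho=-i\ddb\log(\eta^n/\mathrm{vol}_z).$$
The words \emph{exact} and \emph{cohomologous} always refer to the complex
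$\Omega^*(M/\F)$ of global basic forms. The foliation is \emph{homologically
orientable} if this complex has nonzero cohomology in degree $2n$. A real basic
$(1,1)$-form is \emph{quasi-negative} if it is negative semidefinite everywhere
and negative definite at some point.\footnote{This is the meaning required by
the proof in \cite{To}, and it is spelled out in \cite[(A1)]{CT}. A single
negative direction would not suffice for Theorem~\ref{main}: take the product
of a curve of genus two, foliated by points, with a minimal linear flow on a
$3$-torus.}

By a \emph{Killing system} of rank $r$ we mean a locally constant sheaf of
$r$-dimensional real vector spaces of basic vector fields which preserve $g$
and $J$. Two local bases $X=(X_1,\dots,X_r)$ differ by a locally constant
matrix in $GL_r(\RR)$. To such a basis we attach the holomorphic fields
$$Z_j=\tfrac12(X_j-iJX_j),\qquad\text{so that}\quad X_j=Z_j+\Zb_j .$$
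The system is \emph{abelian} if the $X_j$ commute; the $Z_j$ then commute too.
Recall that the germ of a Killing field $Y$ at a point is determined by the
values of $Y$ and $\nabla Y$ there.

We use three standard facts about Riemannian foliations. In (B) and (C), $\F$
is assumed homologically orientable.

\begin{itemize}
\item[(A)] \emph{Molino's central transverse sheaf $\mathcal C$ is a Killing
system closed under the bracket, and its sections annihilate the global basic
functions.}
\item[(B)] \emph{An exact basic $2n$-form which is everywhere nonnegative is
zero.}
\item[(C)] \emph{Every real exact basic $2n$-form is equal to
$i\ddb u\wedge\eta^{n-1}$ for some smooth real basic function $u$ on $M$.}
\end{itemize}

For (A), see \cite{Mo}: the local flows of $\mathcal C$ lie in the closure of
the holonomy pseudogroup, so they preserve every holonomy-invariant tensor.
Fact (B) is Stokes' formula. Indeed, by \cite{Ma,Ru} there is a form $\chi$,
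restricting to a volume form on the leaves, such that $\tau\wedge d\chi=0$ for
every basic $(2n-1)$-form $\tau$; hence $\int_Md\tau\wedge\chi=0$. Fact (C) is
the solvability of the basic Poisson equation, that is, the case of functions
in the basic Hodge decomposition \cite{EH}. (If $M$ is not orientable, one
obtains (B) and (C) on its orientation cover and averages.)

\section{Statement of the results and comments}

Our purpose is to give a short proof of the following result.

\begin{theorem}[Touzet {\cite[Th\'eor\`eme 1.1]{To}}]\label{main}
Let $(\F,g)$ be a homologically orientable K\"ahler foliation on a compact
manifold. If the basic class of $\rho$ contains a quasi-negative $(1,1)$-form,
then the stalks of $\mathcal C$ are semisimple Lie algebras.
\end{theorem}

This is a foliated counterpart of Nadel's theorem \cite{Na} on the universal
cover of a canonically polarized manifold, and it is the starting point of the
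structure theory of Claudon and Touzet \cite{CT}. The only earlier proof we
know is that of \cite{To}. It first changes the metric, by means of El
Kacimi-Alaoui's transverse Calabi--Yau theorem \cite{El}, so that $\rho$ itself
is quasi-negative. A lemma of Nadel then turns an abelian subsheaf
$\A\subset\mathcal C$ into a nonzero holomorphic multivector field twisted by
$\det\A$. The twist is made unitary by a $\ddb$-lemma for basic currents, for
which Hodge theory has to be extended to such currents. A Weitzenb\"ock formula
and the maximum principle give the contradiction.

The proof below needs only (A), (B) and (C), on which \cite{To} relies as well.
It rests on two observations. First, one does not need a \emph{metric} with
prescribed Ricci form, but only a \emph{volume form}, and finding one is a
linear problem. A first-order identity, formula \eqref{div} below, then takes
the place of the Weitzenb\"ock formula. Second, the $1$-jets of Killing fields
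give $\det\A$ a smooth basic metric, so that no singular object appears.

Several ingredients are borrowed. The reduction to an abelian subsheaf and the
twist by its determinant come from \cite{Na,To}, and the use of a $\ddb$-lemma
to absorb this twist comes from \cite{To}. Lemma~\ref{free} is a standard fact
on abelian isometric actions; together with the last step of
Section~\ref{proof}, it plays the role of Nadel's lemma. The relation between
the Ricci form and the divergence of a holomorphic field is classical (see for
instance \cite{FM}). Finally, Proposition~\ref{van} is a vanishing statement of
Bogomolov type, and its proof is close in spirit to Demailly's integration by
parts in \cite{De}. No result of these papers is assumed.

Since $g$ is never modified, the method also applies to Killing fields which do
not come from the holonomy. This gives the extension indicated in
\cite[Remarque 3.1]{To}.

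\begin{theorem}\label{gen}
Under the hypotheses of Theorem~\ref{main}, every Killing system closed under
the bracket has semisimple stalks.
\end{theorem}

Theorem~\ref{main} is proved in Sections~\ref{vol} and~\ref{proof}, and
Theorem~\ref{gen} in Section~\ref{other}. From now on their hypotheses are in
force. We fix a real basic $(1,1)$-form $\beta$ such that
$$\rho+\beta\ \text{is exact},\qquad \beta\geq0\ \text{on }M,\qquad
\beta>0\ \text{on a nonempty open set}.$$

\section{Basic volume forms}\label{vol}

We need the $\ddb$-lemma only for smooth $(1,1)$-forms. This case is well known
\cite{El}; we recall how it follows from (B) and (C).

\begin{lemma}\label{ddbar}
Every real exact basic $(1,1)$-form $\gamma$ is equal to $i\ddb u$ for some
smooth real basic function $u$ on $M$.
\end{lemma}

\begin{proof}
By (C), choose $u$ so that the exact form $\gamma_0=\gamma-i\ddb u$ satisfies
$\gamma_0\wedge\eta^{n-1}=0$. If $n=1$ we are done. Otherwise, since the
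eigenvalues $\lambda_1,\dots,\lambda_n$ of $\gamma_0$ with respect to $\eta$
have sum zero,
$$-n(n-1)\,\gamma_0^2\wedge\eta^{n-2}=(\lambda_1^2+\dots+\lambda_n^2)\,\eta^n.$$
The left side is exact, so $\gamma_0=0$ by (B).
\end{proof}

\begin{lemma}\label{volume}
Let $\A$ be a Killing system of rank $r\geq1$. To each local basis $X$ of $\A$
one can attach a positive basic volume form $v_X$, defined on the domain of
$X$, in such a way that:
\begin{itemize}
\item[(a)] if $v_X=e^\psi\,\mathrm{vol}_z$ in a chart, then $i\ddb\psi=\beta$;
\item[(b)] $v_{PX}=(\det P)^{-2}\,v_X$ for every $P\in GL_r(\RR)$;
\item[(c)] if $\A$ is abelian and contained in $\mathcal C$, then each $X_j$
preserves $v_X$.
\end{itemize}
\end{lemma}

\begin{proof}
A Killing field is determined by its $1$-jet, so the Gram determinant
$$D_X=\det\bigl(g(X_j,X_k)+g(\nabla X_j,\nabla X_k)\bigr)_{j,k}$$
is a smooth, everywhere positive basic function on the domain of $X$. Since
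$D_{PX}=(\det P)^2D_X$, the forms $\overline\partial\log D_X$ glue to a global
basic $1$-form. Hence $i\ddb\log D_X$ is globally defined and exact.
Lemma~\ref{ddbar} gives a global basic function $u$ with
$$i\ddb u=\rho+\beta+i\ddb\log D_X .$$
Set
$$v_X=e^u\,D_X^{-1}\,\eta^n .$$
Then (a) and (b) hold. In the situation of (c), the flow of $X_j$ preserves
$g$, $J$ and every $X_k$, hence also $D_X$ and $\eta^n$. It preserves $u$
by (A).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

The main step is the following computation.

\begin{proposition}\label{van}
Let $\A$ be an abelian Killing system of rank $r\geq1$. For every local basis
of $\A$, the positive semidefinite Hermitian matrix
$$B=(b_{jk}),\qquad b_{jk}=-i\beta(Z_j,\Zb_k),$$
has identically zero determinant.
\end{proposition}

\begin{proof}
Let $v=v_X=e^\psi\,\mathrm{vol}_z$ be given by Lemma~\ref{volume}. Define the
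divergence of a complex basic vector field $Y$ by $d(\iota_Yv)=(\dv Y)\,v$.
Writing $Z_j=\sum_pZ_j^p\,\partial/\partial z_p$, put
$$m_j=\dv Z_j=Z_j\psi+\sum_p\frac{\partial Z_j^p}{\partial z_p}.$$
The $Z_j^p$ are holomorphic, so (a) gives
\begin{equation}\label{mom}
\Zb_km_j=\sum_{p,q}\frac{\partial^2\psi}{\partial z_p\,\partial\overline z_q}\,
Z_j^p\,\overline{Z_k^q}=b_{jk}.
\end{equation}
Thus, if $m$ is the column vector with entries $m_j$, the $k$-th column of $B$
is $\Zb_km$. Let $\adj B$ be the adjugate matrix of $B$ (equal to $1$ if
$r=1$); like $B$, it is Hermitian and positive semidefinite. Set
$$a=(\adj B)\,m,\qquad V=\sum_ka_k\Zb_k .$$

\emph{The form $\iota_Vv$ is globally defined.} If $X$ is replaced by $PX$,
then $v$ is multiplied by the constant $(\det P)^{-2}$, which does not affect
$\dv$. So $m$ becomes $Pm$, $B$ becomes $PBP^t$, and $a$ becomes
$(\det P)^2(P^t)^{-1}a$. Therefore $V$ becomes $(\det P)^2V$, and $\iota_Vv$ is
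unchanged.

\emph{Its differential is nonnegative.} By Cramer's rule,
$$a_k=\det(\Zb_1m,\dots,\Zb_{k-1}m,\ m,\ \Zb_{k+1}m,\dots,\Zb_rm).$$
Apply $\Zb_k$ to this determinant, one column at a time. The $k$-th column
contributes $\det B$. The $l$-th column, for $l\neq k$, contributes a
determinant $T_{kl}$ with $m$ in position $k$ and $\Zb_k\Zb_lm$ in position
$l$. Since $\Zb_k$ and $\Zb_l$ commute, exchanging these two columns shows that
$T_{kl}=-T_{lk}$. Hence $\sum_k\Zb_ka_k=r\det B$. (This cancellation is Piola's
identity for the cofactors of a Jacobian matrix.) As $v$ is real,
$\dv\Zb_k=\overline m_k$, and we obtain
\begin{equation}\label{div}
\dv V=r\det B+\overline m^{\,t}(\adj B)\,m .
\end{equation}
Both terms on the right are nonnegative.

By (B), the exact form $d(\iota_Vv)=(\dv V)\,v$ vanishes. So both terms are
zero.
\end{proof}

To contradict this we need a point at which the $X_j$ are independent.

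\begin{lemma}\label{free}
Let $X_1,\dots,X_r$ be commuting Killing fields, linearly independent over
$\RR$, on a connected Riemannian manifold. Then their values are linearly
independent at some point.
\end{lemma}

\begin{proof}
Choose a point $x$ where the values span a space of maximal dimension. Near $x$
they span a subbundle $E$ of the tangent bundle. Let $Y=\sum c_jX_j$, with
$c_j\in\RR$, vanish at $x$, and let $A$ be the endomorphism $(\nabla Y)_x$.
Since $Y$ is a section of $E$ vanishing at $x$, the image of $A$ lies in $E_x$.
Since $\nabla_{X_j}Y=\nabla_YX_j$ vanishes at $x$, the kernel of $A$ contains
$E_x$. Thus $A^2=0$. But $A$ is skew-symmetric, so $A=0$. Hence $Y=0$, and all
the $c_j$ are zero.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Suppose that the stalks of $\mathcal C$ have a nonzero solvable radical. The
last nonzero term of its derived series is abelian, and is invariant under all
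automorphisms of the stalk, in particular under the monodromy. It therefore
defines an abelian Killing system $\A\subset\mathcal C$ of rank $r\geq1$. We
keep the notation of Proposition~\ref{van} and of its proof.

The matrix $B$ is now real. Indeed, Lemma~\ref{volume}(c) gives
$m_j+\overline m_j=\dv X_j=0$, so \eqref{mom} reads
$b_{jk}=-\overline{Z_km_j}$. Moreover
$$Z_km_j-Z_jm_k=\dv[Z_k,Z_j]=0.$$
So $B$ is symmetric as well as Hermitian.

Apply Lemma~\ref{free} on a small connected local leaf space on which
$\beta>0$. We get a point where $\beta>0$ and the $X_j$ are linearly
independent. At this point, for every nonzero $c\in\RR^r$, the vector
$Z=\sum c_jZ_j$ is nonzero, and so $c^tBc=-i\beta(Z,\Zb)>0$. Since $B$ is real
and symmetric, $\det B>0$ there. This contradicts Proposition~\ref{van}.
\end{proof}

\section{Other sheaves of Killing fields}\label{other}

This section is not needed for Theorem~\ref{main}. For a Killing system not
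contained in $\mathcal C$, Proposition~\ref{van} still holds, but
Lemma~\ref{volume}(c) is no longer available.

\begin{proof}[Proof of Theorem~\ref{gen}]
As above, it suffices to rule out a nonzero abelian Killing system $\A$. For
local sections $X,Y$ of $\A$, the form $\iota_X\eta$ is closed and invariant
under $Y$, so $\eta(X,Y)$ is locally constant. The kernel $\A_0$ of this
alternating form on $\A$ is thus again an abelian Killing system.

Suppose that $\A_0\neq0$. A local basis of $\A_0$ satisfies $\eta(X_j,X_k)=0$,
hence $g(Z_j,\Zb_k)=\frac12g(X_j,X_k)$. So the $Z_j$ are independent over $\CC$
wherever the $X_j$ are independent over $\RR$. By Lemma~\ref{free} this happens
at a point where $\beta>0$. There $\det B>0$, which contradicts
Proposition~\ref{van} applied to $\A_0$.

Suppose that $\A_0=0$. The fields of a local basis of $\A$ are then independent
at every point, and we can argue as in Bott's vanishing theorem \cite{Bo}. Put
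$h_j=-i\dv_0Z_j$, where $\dv_0$ is the divergence with respect to $\eta^n$.
This function is real, because $\dv_0X_j=0$. The computation \eqref{mom}, with
$\eta^n$ in place of $v$, gives $\iota_{Z_j}\rho=\overline\partial h_j$, and
hence $\iota_{X_j}\rho=dh_j$.

Let $\alpha$ be the basic $1$-form which satisfies $\alpha(X_j)=h_j$ for all
$j$ and vanishes on the orthogonal complement of the $X_j$. It does not depend
on the basis, so it is global. It is invariant under each $X_j$, since $g$, $J$
and all the $X_k$ are. Cartan's formula gives $\iota_{X_j}d\alpha=-dh_j$, that
is,
$$\iota_{X_j}(\rho+d\alpha)=0 .$$
Therefore $(\rho+d\alpha)^n=0$. As $\beta$ is cohomologous to
$-(\rho+d\alpha)$, the form $\beta^n$ is exact. It is also nonnegative and
nonzero, which contradicts (B).
\end{proof}

\begin{remark}
The version of Theorem~\ref{main} quoted in \cite[\S2]{CT} adds that there is
no compact factor. This also follows from \eqref{mom}, for any system as in
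Theorem~\ref{gen}. The sum of the compact simple ideals is a Killing system.
Take local bases of it which are orthonormal for minus the Killing form, and
take the global volume form $v=e^u\eta^n$, where $i\ddb u=\rho+\beta$. The
changes of basis are orthogonal, so the field $\sum_jm_j\Zb_j$ is global. Its
divergence is $\tr B+\sum_j|m_j|^2\geq0$. By (B), $\tr B=0$. The $X_j$ thus
vanish on the open set where $\beta>0$, and the system is zero.
\end{remark}

\end{document}
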